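\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Antichains and the Besicovitch property]{Infinite antichains and the Besicovitch property in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated group satisfies the Besicovitch covering theorem
for a word metric if and only if it is virtually abelian. In every
other group, the weak order contains an infinite antichain whose
elements are farther from each other than from the identity. We deduce
exactly which weak orders on finitely generated groups have only finite
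antichains.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a group with a finite generating set $S=S^{-1}$ and word
length $\ell$. The {\em weak order} on $G$ is defined by $g\leq h$ if
$\ell(g)+\ell(g^{-1}h)=\ell(h)$. It is classical for Coxeter groups
\cite{BB}, and has recently been studied in greater generality
\cite{DHT}. Hultman \cite{hultman} showed that a Coxeter group has only
finite antichains precisely when its components are finite or affine.
His proof goes through the list of compact hyperbolic diagrams, using a
computer for one of them, and he asked for a type-independent argument.

We show that the dichotomy holds for all finitely generated groups, and
in a much stronger form. Call $A\subseteq G$ a {\em Besicovitch
antichain} if
\[
\ell(g^{-1}h)>\max\{\ell(g),\ell(h)\}\quad\text{for all distinct }g,h\in A.
\]
An ordinary antichain only has to satisfy
$\ell(g^{-1}h)>|\ell(g)-\ell(h)|$.

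\begin{theorem}\label{th:main}
Let $G$ be a group with any finite symmetric generating set. If $G$ is
virtually abelian, then its Besicovitch antichains have bounded size.
Otherwise, $G$ contains an infinite Besicovitch antichain.
\end{theorem}

The same holds for vertex-transitive graphs (Theorem \ref{th:graphs}).
In a virtually abelian group, the existence of ordinary infinite
antichains depends on the generators. The next result gives the exact
condition.

\begin{theorem}\label{th:fap}
Every antichain in the weak order of $(G,S)$ is finite if and only if
$G$ has a normal subgroup $B$ of finite index such that
\begin{equation}\label{eq:class}
\ell(gbg^{-1})=\ell(b)\quad\text{for all }b\in B,\ g\in G.
\end{equation}
A finitely generated group has such a generating set $S$ if and only if
it is virtually abelian.
\end{theorem}

In an affine Weyl group, the translations satisfy \eqref{eq:class}, since
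$\ell(t_\lambda)=\sum_{\alpha\in\Phi^+}|\langle\lambda,\alpha\rangle|$.
A Coxeter group with a component that is neither finite nor affine is
not virtually abelian \cite[Chapter 17]{davis}. For the compact
hyperbolic groups this is immediate, as they act geometrically on
hyperbolic space. Hultman's theorem therefore follows without any case
analysis.

The name of our antichains comes from analysis. A set $A$ is a
Besicovitch antichain when the closed balls that are centred at its
points and pass through the identity contain none of each other's
centres. A bound on the size of such sets is equivalent to the {\em
Besicovitch covering property} \cite{besicovitch}: there is a constant
$C$ such that every finite family of balls has a subfamily that covers
all the centres and covers no point more than $C$ times. (To find the
subfamily, repeatedly select a largest ball whose centre is not yet
covered.) Thus Theorem \ref{th:main} says in particular that {\em a word
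metric has the Besicovitch covering property if and only if the group is
virtually abelian}.

The covering property was known to fail for the usual metrics on the real
Heisenberg group \cite{KR,rigot,SW} and on non-abelian sub-Riemannian
Carnot groups; see Le Donne and Rigot \cite{LR}. For word metrics, the
closest earlier work is Hochman's \cite{hochman2}, which treats examples
including free groups and the discrete Heisenberg group. As for ordinary
antichains, a counting argument of Stephenson and Zhang \cite{SZ} for
graded rings adapts to groups of exponential growth. To our knowledge,
neither question had been answered for general groups, in particular for
those of intermediate growth.

Section \ref{se:prel} reduces the construction of an infinite Besicovitch
antichain to a statement about horofunctions. Section \ref{se:poly}
treats polynomial growth, using Gromov's theorem. The main work is in
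Section \ref{se:super}, where a self-contained Ramsey-type argument
handles all remaining groups at once. Theorem \ref{th:fap} is deduced in
Section \ref{se:fap}.

\begin{remark}
{\em Hochman \cite{hochman1} proved that the Besicovitch covering
property is equivalent to the ratio maximal inequality, the standard tool
for proving Hopf's ratio ergodic theorem for group actions. By Theorem
\ref{th:main}, that inequality holds along word balls exactly for the
virtually abelian groups.}
\end{remark}

\section{Preliminaries}\label{se:prel}
Until the end of Section \ref{se:super}, $\Gamma$ is a connected, locally
finite graph with path metric $d$ and base vertex $o$, and $G$ is a group
of automorphisms acting transitively on the vertices. For $g,h\in G$, put
\[
\ell(g)=d(o,go),\qquad d(g,h)=d(go,ho)=\ell(g^{-1}h).
\]
The identity of $G$ is $e$. The main example is a group acting on its own
Cayley graph, with $o=e$.

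\begin{definition}
A set $A$ of vertices is a {\em Besicovitch antichain} if
$d(x,y)>\max\{d(o,x),d(o,y)\}$ for all distinct $x,y\in A$.
\end{definition}

We prove the following alongside Theorem \ref{th:main}.

\begin{theorem}\label{th:graphs}
If $\Gamma$ is quasi-isometric to $\Z^r$ for some $r\geq0$, then its
Besicovitch antichains have bounded size. Otherwise, it has an infinite
one.
\end{theorem}

Let $\beta(n)$ be the number of vertices in a ball of radius $n$. The
graph has {\em polynomial growth} if $\beta(n)=O(n^k)$ for some $k$, and
{\em superpolynomial growth} otherwise. We use the following results of
Gromov \cite{gromov} and Trofimov \cite{trofimov}.

\begin{theorem}[Gromov, Trofimov]\label{th:GT}
Suppose that $\Gamma$ has polynomial growth.
\begin{itemize}
\item[{\rm (a)}] If $\Gamma$ is a Cayley graph of $G$, then $G$ is
virtually nilpotent.
\item[{\rm (b)}] If $G=\operatorname{Aut}\Gamma$, then $G$ has a normal
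subgroup $N$ with finite orbits such that $G/N$ is finitely generated, is
virtually nilpotent, and acts on the graph $\Gamma/N$ with finite vertex
stabilisers.
\end{itemize}
\end{theorem}

\subsection{Horofunctions}
We recall Gromov's compactification \cite{gromov2}, with the opposite of
the usual sign. For $g\in G$, define $b_g\colon G\to\Z$ by
\[
b_g(x)=\ell(g)-d(x,g).
\]
Let $X$ be the closure of $\{b_g\mid g\in G\}$ under pointwise
convergence. Each $f\in X$ is integer-valued and satisfies $f(e)=0$ and
$|f(x)-f(y)|\leq d(x,y)$. In particular, $f(x)$ only depends on the
vertex $xo$. Hence $X$ is a closed subset of a countable product of
finite sets. It is compact and metrisable, and its clopen subsets form a
countable basis.

The group $G$ acts on $X$ by homeomorphisms, via
$(af)(x)=f(a^{-1}x)-f(a^{-1})$. We have $ab_g=b_{ag}$ and
\begin{equation}\label{eq:cocycle}
(a^{-1}f)(a^{-1}g)=f(g)-f(a).
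\end{equation}
We write $g_n\to f$ if $\ell(g_n)\to\infty$ and $b_{g_n}$ converges to
$f$. This implies $ag_n\to af$ for every $a\in G$.

\begin{lemma}\label{le:horo}
Suppose that $g_n\to f$ and that $f(g_n)\leq0$ for all $n$. Then $\Gamma$
has an infinite Besicovitch antichain.
\end{lemma}
\begin{proof}
After passing to a subsequence, the lengths $\ell(g_n)$ are positive and
strictly increasing, and $b_{g_j}(g_i)=f(g_i)\leq0$ whenever $i<j$. In
other words,
\[
d(g_i,g_j)\geq\ell(g_j)>\ell(g_i)\quad\text{for }i<j.
\]
By local finiteness, some neighbour $so$ of $o$ lies on a geodesic from
$o$ to $g_no$ for infinitely many $n$. For these $n$, we have
$\ell(s^{-1}g_n)=\ell(g_n)-1$. Translation by $s^{-1}$ preserves mutual
distances, so the corresponding vertices $s^{-1}g_no$ form a Besicovitch
antichain.
\end{proof}

\section{Groups of polynomial growth}\label{se:poly}
In this section, $\Gamma$ has polynomial growth and $G$ and $N$ are as in
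Theorem \ref{th:GT}, with $N$ trivial in case (a). The $N$-orbits all
have the same finite diameter, and paths in $\Gamma/N$ lift to $\Gamma$.
Hence the quotient map changes distances by at most an additive constant.

The following lemma is the graph version of a theorem of Burago
\cite{burago}. In this setting it has a short proof.

\begin{lemma}\label{le:norm}
If $G/N$ is virtually abelian, then there are a norm on some $\R^r$, a
constant $C>0$ and a map $\pi$ from the vertices of $\Gamma$ to $\R^r$
such that $\pi(o)=0$ and
\[
\bigl|\,d(x,y)-\|\pi(x)-\pi(y)\|\,\bigr|\leq C\quad\text{for all }x,y.
\]
\end{lemma}
\begin{proof}
We may assume that $N$ is trivial. A subgroup $A\cong\Z^r$ of finite
index, written additively, then acts freely on $\Gamma$, and the quotient
$\Gamma/A$ is a finite multigraph. Each closed walk $c$ in $\Gamma/A$ has
a length $|c|$ and a displacement $\delta(c)\in A$, which takes the first
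vertex of any lift to the last. Every closed walk decomposes into simple
closed walks, of which there are finitely many, and both length and
displacement add up.

Given $a\in A$ and $n\geq1$, a geodesic from $o$ to $(na)o$ thus yields
integers $n_c\geq0$, indexed by the simple closed walks, with
\[
\sum_c n_c\,\delta(c)=na,\qquad \sum_c n_c\,|c|=\ell(na).
\]
It follows that $\|a\|=\lim_n\ell(na)/n$ is at least a fixed positive
multiple of the Euclidean length of $a$. Being subadditive and
homogeneous, $\|\cdot\|$ extends to a norm on $\R^r$. Clearly
$\|a\|\leq\ell(a)$.

Fix a closed walk that starts at the image of $o$ and visits every vertex
of $\Gamma/A$. Insert $\lfloor n_c/n\rfloor$ copies of each $c$ into it.
The result has length at most $\ell(na)/n+O(1)$, and its displacement
differs from $a$ by a bounded vector. The bounds are independent of $a$
and $n$, so $\ell(a)\leq\|a\|+O(1)$. Finally, let $\pi(x)$ be an element
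$a\in A$ for which $ao$ is closest to $x$.
\end{proof}

\begin{theorem}\label{th:abelian}
If $G/N$ is virtually abelian, then the Besicovitch antichains of
$\Gamma$ have bounded size.
\end{theorem}
\begin{proof}
Take $\pi$ and $C$ from Lemma \ref{le:norm}. At most $\beta(\lceil
5C\rceil)$ vertices satisfy $\|\pi(x)\|<4C$. Let $x$ and $y$ be distinct
members of a Besicovitch antichain with
$4C\leq\|\pi(x)\|\leq\|\pi(y)\|$, and let $u$ and $v$ be the unit vectors
in the directions of $\pi(x)$ and $\pi(y)$. Then
\[
\|\pi(y)\|-2C\leq\|\pi(x)-\pi(y)\|
\leq\|\pi(x)\|\,\|u-v\|+\|\pi(y)\|-\|\pi(x)\|,
\]
so $\|u-v\|\geq1/2$. By compactness, a set of unit vectors with mutual
distances at least $1/2$ has bounded size.
\end{proof}

\begin{theorem}\label{th:nilpotent}
If $G/N$ is not virtually abelian, then $\Gamma$ has an infinite
Besicovitch antichain.
\end{theorem}
\begin{proof}
The group $G/N$ has a non-abelian, torsion-free nilpotent subgroup. In
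that subgroup, choose $x$ in the second centre but not in the centre, and
$y$ not commuting with $x$. Then $[x,y]$ has infinite order and
$[x,y]^{n^2}=[x^n,y^n]$. Let $z\in G$ be a lift of $[x,y]$. We have
$\ell(z^{n^2})=O(n)$, so $\ell(z^n)/n\to0$ by subadditivity. Also
$\ell(z^n)\to\infty$, because $G/N$ has finite vertex stabilisers.

Fix $j\geq1$. Since $\ell(z^n)-n/(j+1)$ tends to $-\infty$, there is an
index $n_j\geq j$ at which this sequence is smaller than at all earlier
indices. For $1\leq k\leq j$, this gives
\[
b_{z^{n_j}}(z^k)=\ell(z^{n_j})-\ell(z^{n_j-k})<\frac{k}{j+1}<1.
\]
The left-hand side is an integer, so it is at most $0$. Along a
subsequence, $z^{n_j}\to f$ for some $f\in X$, and then $f(z^k)\leq0$ for
all $k\geq1$. Lemma \ref{le:horo} applies.
\end{proof}

\section{Groups of superpolynomial growth}\label{se:super}
Together with Theorems \ref{th:abelian} and \ref{th:nilpotent}, the
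following result proves Theorem \ref{th:main}.

\begin{theorem}\label{th:super}
If $\Gamma$ has superpolynomial growth, then it has an infinite
Besicovitch antichain.
\end{theorem}

Theorem \ref{th:graphs} follows as well. Indeed, in Section
\ref{se:poly} the graph $\Gamma$ is quasi-isometric to $G/N$, and a
finitely generated group is quasi-isometric to some $\Z^r$ if and only if
it is virtually abelian; see \cite{shalom}.

The idea of the proof is that a function in $X$ takes at most $r+1$
values on a set of diameter $r$. A set whose size is superpolynomial in
its diameter therefore remains so after being cut down to a suitable
level set. The difficulty is to find two points of the level set such
that the direction from one to the other is close to the function used
for cutting. For this, we need sets that are large on infinitely many
scales.

For an integer $k\geq1$, call a finite set $T\subseteq G$ {\em $k$-large}
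if $|T|\geq2$, distinct elements of $T$ are at distance at least $k$, and
$|T|\geq(\diam T)^k$. A $k$-large set is $j$-large for $1\leq j\leq k$.

\begin{lemma}\label{le:large}
Suppose that $\Gamma$ has superpolynomial growth. Then $k$-large sets
exist for every $k$. Moreover, if $y\in G$ and $T$ is
$(2k+2\ell(y))$-large, then $Ty$ is $k$-large.
\end{lemma}
\begin{proof}
Choose $n\geq1$ with $\beta(n)\geq(2n)^k\beta(k)$. In a ball of radius
$n$, a maximal set of vertices with mutual distances at least $k$ has at
least $(2n)^k$ elements. Lifting each of them to $G$ gives a $k$-large
set.

Right multiplication by $y$ changes distances by at most $2\ell(y)$. If
$T$ is as in the second assertion and $r=\diam T$, then
$r\geq2+2\ell(y)$. Hence $\diam Ty\leq r+2\ell(y)\leq r^2$, while
$|Ty|\geq r^{2k}$.
\end{proof}

\begin{definition}
A {\em tower} is a sequence $\T=(T_1,T_2,\dots)$ of finite subsets of $G$
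such that $T_ny$ is $n$-large whenever $0\leq k<n$ and
$y\in T_{n-1}\cdots T_{k+1}$. An empty product is $\{e\}$. We write
\[
P_n=T_n\cdots T_1,\qquad \Delta(\T)=\bigcup_{n\geq1}P_n^{-1}P_n,
\]
and let $D(\T)$ be the set of all $f\in X$ such that $g_n\to f$ for some
sequence in $\Delta(\T)$. A tower $\T'$ {\em refines} $\T$ if
$\Delta(\T')\subseteq\Delta(\T)$.
\end{definition}

By Lemma \ref{le:large}, a finite initial segment of a tower can be
continued by any set that is $k$-large for a sufficiently big $k$. In
particular, towers exist. The sets $P_n^{-1}P_n$ increase with $n$, and
$\diam P_n\geq n$. Thus $D(\T)$ is a non-empty closed subset of $X$, and
it can only shrink under refinement.

The set $D(\T)$ need not be $G$-invariant. The next lemma provides two
substitutes for invariance.

\begin{lemma}\label{le:shift}
Let $\T$ be a tower.
\begin{itemize}
\item[{\rm (a)}] For every $f\in D(\T)$ and $n\geq1$, there is $a\in P_n$
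such that $x^{-1}af\in D(\T)$ for all $x\in P_n$.
\item[{\rm (b)}] For every $g\in\Delta(\T)$, there is a refinement $\T'$
of $\T$ such that $g^{-1}D(\T')\subseteq D(\T)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $g_j\to f$, where $g_j=u_j^{-1}v_j$ with $u_j,v_j\in P_{m_j}$ and
$m_j>n$. Write $u_j=c_ja_j$ with $c_j\in T_{m_j}\cdots T_{n+1}$ and
$a_j\in P_n$. Along a subsequence, $a_j=a$ is constant. For $x\in P_n$,
we have
\[
x^{-1}ag_j=(c_jx)^{-1}v_j\in\Delta(\T),
\]
and $x^{-1}ag_j\to x^{-1}af$.

(b) Write $g=a^{-1}b$ with $a,b\in P_k$. Then
$\T'=(T_{k+1}a,T_{k+2},T_{k+3},\dots)$ is a tower refining $\T$. Each
$h\in\Delta(\T')$ has the form $(ca)^{-1}c'a$ with
$c,c'\in T_n\cdots T_{k+1}$ for some $n$. Hence
$g^{-1}h=(cb)^{-1}c'a\in\Delta(\T)$. Now pass to limits.
\end{proof}

Next, we cut a tower down to level sets on all scales at once. The
averaging is modelled on the usual density proof of Hilbert's cube lemma.

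\begin{lemma}\label{le:level}
Let $\T$ be a tower, and let $Z\subseteq X$ be a $G$-invariant set that
meets $D(\T)$. Suppose that $W_1,\dots,W_s\subseteq X$ cover
$Z\cap D(\T)$. Then there are an index $i$ and a refinement $\T'$ of $\T$
such that, for every $g\in\Delta(\T')$, some $f\in Z\cap W_i$ satisfies
$f(g)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:shift}(a), there are $f_n\in Z$ such that
$x^{-1}f_n\in Z\cap D(\T)$ for all $x\in P_n$. Choose $t_j\in T_j$
uniformly and independently at random. For $0\leq k<n$, put
\[
F_{n,k}=(t_n\cdots t_{k+1})^{-1}f_n\in Z.
\]
Since $F_{n,0}$ always lies in $W_1\cup\dots\cup W_s$, we can fix $i$
with $\limsup_n\Prob(F_{n,0}\in W_i)>0$.

Say that $f\in X$ {\em fits} a set $Q\subseteq G$ if $f$ is constant on
$Q$ and $x^{-1}f\in W_i$ for all $x\in Q$. By \eqref{eq:cocycle},
$u^{-1}f$ fits $Q$ if and only if $f$ fits $uQ$. Call a non-empty set
$Q\subseteq P_k$ {\em frequent at level $k$} if
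\[
\limsup_{n\to\infty}\Prob(F_{n,k}\text{ fits }Q)>0.
\]
The choice of $i$ makes $P_0=\{e\}$ frequent at level $0$.

We claim that if $Q$ is frequent at level $k$, then for every $K$ there
is a $K$-large set $T'$ such that $T'Q$ is frequent at some level $m>k$.

To see this, fix $q\in Q$, and choose $\varepsilon>0$ such that the above
upper limit exceeds $2\varepsilon$. Take $m>\max\{k,K\}$ so big that
\begin{equation}\label{eq:m}
\frac{\varepsilon r^m}{r+2\ell(q)+1}\geq r^K\quad\text{for all }r\geq m.
\end{equation}
For $n>m$, we have $F_{n,k}=(t_my)^{-1}F_{n,m}$, where
$y=t_{m-1}\cdots t_{k+1}$. The variables $y$, $t_m$ and $F_{n,m}$ are
independent, and $y$ takes finitely many values. We may therefore fix a
value of $y$ such that
\[
\Prob(F_{n,m}\text{ fits }t_myQ)>2\varepsilon
\]
for infinitely many $n$. The set $U=T_my$ is $m$-large, so its diameter
$r$ satisfies $r\geq m$ and $|U|\geq r^m$. The element $t_my$ is uniform
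in $U$. Hence, for these $n$, the following event has probability at
least $\varepsilon$: the function $F_{n,m}$ fits $uQ$ for at least
$\varepsilon|U|$ elements $u\in U$.

On $Uq$, the function $F_{n,m}$ takes at most $r+2\ell(q)+1$ values. When
the event occurs, \eqref{eq:m} thus shows that at least $r^K$ of these
elements $u$ share the same value $F_{n,m}(uq)$. They form a set
$T'\subseteq U$ which is $K$-large, and $F_{n,m}$ fits $T'Q$. The set $U$
has only finitely many subsets, so a single $K$-large $T'\subseteq U$
satisfies $\limsup_n\Prob(F_{n,m}\text{ fits }T'Q)>0$. Since
$T'Q\subseteq P_m$, the claim follows.

Starting from $\{e\}$, apply the claim repeatedly, each time with $K$ big
enough to continue a tower. This produces a tower
$\T'=(T_1',T_2',\dots)$ such that every $P_j'=T_j'\cdots T_1'$ is
frequent at some level. Each $P_j'$ lies in some $P_m$, so $\T'$ refines
$\T$. Finally, let $g=x^{-1}x'$ with $x,x'\in P_j'$. Some $F\in Z$ fits
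$P_j'$. Then $f=x^{-1}F$ belongs to $Z\cap W_i$, and
$f(g)=F(x')-F(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
Suppose that there is no infinite Besicovitch antichain. By Lemma
\ref{le:horo},
\begin{equation}\label{eq:H}
g_n\to f\quad\Longrightarrow\quad f(g_n)\geq1\text{ for all large }n.
\end{equation}
We reach a contradiction in four steps.

\medskip
\noindent{\bf Step I. Removing all avoidable directions.}
This step is in the spirit of combinatorial forcing \cite{GP}. List the
clopen subsets of $X$ as $V_1,V_2,\dots$, with each one appearing
infinitely often. Start with any tower $\T_0$, and define $\T_m$
recursively, writing $D_m=D(\T_m)$.

If $\T_{m-1}$ has a refinement $\T'$ with $D(\T')\cap V_m=\emptyset$, let
$\T_m$ be such a refinement. If not, then in particular $D_{m-1}$ meets
$V_m$. In this case, choose $g_m\in\Delta(\T_{m-1})$ with
$\ell(g_m)\geq m$ and $b_{g_m}\in V_m$, and let $\T_m$ be the refinement
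that Lemma \ref{le:shift}(b) provides for $g_m$.

The compact sets $D_m$ decrease, so $D=\bigcap_mD_m$ is non-empty. If
$V_m$ meets $D$, then the second case occurred at stage $m$, and
therefore:
\begin{itemize}
\item[(i)] $D(\T')$ meets $V_m$ for every refinement $\T'$ of $\T_{m-1}$;
\item[(ii)] $\ell(g_m)\geq m$, $b_{g_m}\in V_m$ and
$g_m^{-1}D\subseteq D_{m-1}$.
\end{itemize}

By compactness and Zorn's lemma, there is a set $Z$ which is minimal
among the closed $G$-invariant subsets of $X$ that meet $D$. By
minimality, every point of $Z\cap D$ has a dense orbit in $Z$. By
compactness, every relatively open subset of $Z$ that contains $Z\cap D$
also contains $Z\cap D_m$ for all large $m$.

\medskip
\noindent{\bf Step II. A locally uniform lower bound.}
For $f\in Z$, let $\lambda(f)\in\Z\cup\{\pm\infty\}$ be the supremum of
the integers $c$ with the following property: there are a clopen set
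$V\ni f$ and $R\in\N$ such that
\[
f'(g)\geq c\quad\text{whenever }f'\in Z\cap V,\ b_g\in V\text{ and }
\ell(g)\geq R.
\]
For each integer $c$, the set $\{f\in Z\mid\lambda(f)\geq c\}$ is open in
$Z$. Given $a\in G$, we may shrink $V$ so that $f'(a)=f(a)$ for all
$f'\in V$. Hence \eqref{eq:cocycle} gives
\begin{equation}\label{eq:lambda}
\lambda(a^{-1}f)=\lambda(f)-f(a).
\end{equation}

We show that $\lambda$ is bounded below on $Z\cap D$. For $R\in\N$, let
$Z_R$ consist of the $f\in Z$ such that $f(g)\geq1$ whenever
$\ell(g)\geq R$ and $b_g$ agrees with $f$ on $\{x\mid\ell(x)\leq R\}$.
The sets $Z_R$ are closed, and they cover $Z$ by \eqref{eq:H}. By Baire's
theorem, some $Z_R$ contains a non-empty set $Z\cap V$ with $V$ clopen.
After shrinking $V$, all its members agree on $\{x\mid\ell(x)\leq R\}$,
and then $\lambda\geq1$ on $Z\cap V$.

The orbit of every $f\in Z\cap D$ meets $Z\cap V$, so $\lambda(f)>-\infty$
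by \eqref{eq:lambda}. The open sets $\{\lambda\geq c\}$, $c\in\Z$, thus
cover the compact set $Z\cap D$, and one of them contains it.

\medskip
\noindent{\bf Step III. We have $\lambda=+\infty$ on $Z\cap D$.}
Otherwise, by Step II, $\lambda$ has a finite minimum $c$ on $Z\cap D$,
attained at some $f$. Then $\lambda\geq c$ on $Z\cap D_m$ for all large
$m$.

Choose $m_1<m_2<\cdots$ such that the sets $V_{m_j}$ form a decreasing
neighbourhood basis at $f$. They all meet $D$. By (ii), we have
$g_{m_j}\to f$ and $g_{m_j}^{-1}f\in Z\cap D_{m_j-1}$. For large $j$, it
follows from \eqref{eq:H} and \eqref{eq:lambda} that
\[
c\leq\lambda(g_{m_j}^{-1}f)=c-f(g_{m_j})\leq c-1,
\]
which is impossible.

\medskip
\noindent{\bf Step IV. The contradiction.}
By Step III and compactness, there are $R\in\N$ and clopen sets
$W_1,\dots,W_s$, each meeting $D$ and together covering $Z\cap D$, such
that for every $i$,
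\begin{equation}\label{eq:W}
f(g)\geq1\quad\text{whenever }f\in Z\cap W_i,\ b_g\in W_i\text{ and }
\ell(g)\geq R.
\end{equation}
Take $m$ so big that $W_1,\dots,W_s$ cover $Z\cap D_m$ and all occur
among $V_1,\dots,V_m$. Apply Lemma \ref{le:level} to $\T_m$, obtaining an
index $i$ and a refinement $\T'$. By (i), $D(\T')$ meets $W_i$. Hence
some $g\in\Delta(\T')$ satisfies $b_g\in W_i$ and $\ell(g)\geq R$. For
this $g$, Lemma \ref{le:level} gives $f\in Z\cap W_i$ with $f(g)=0$,
contradicting \eqref{eq:W}.
\end{proof}

\section{Groups with only finite antichains}\label{se:fap}
We return to a group $G$ with a finite symmetric generating set $S$. By
Theorem \ref{th:main}, only the virtually abelian groups remain to be
considered. Some condition on $S$ is needed. For example, let
\[
G=\langle a,t\mid t^2=[a,tat]=e\rangle,\qquad S=\{a,a^{-1},t\}.
\]
This group contains $\Z^2$ with index $2$. We have $\ell(a^nt)=n+1$ and
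$\ell(ta^nt)=n+2$ for $n\geq1$, so the elements $a^nt$ form an antichain.

We use a standard fact from linear programming. Let $T$ be a finite set
that generates $\Z^r$ as a monoid, with positive weights $w_t$. For
$v\in\R^r$, put
\[
\|v\|_T=\min\Bigl\{\sum_{t\in T}x_tw_t\Bigm|x_t\in\R_{\geq0},\
\sum_{t\in T}x_tt=v\Bigr\}.
\]
For $v\in\Z^r$, let $|v|_T$ be the corresponding minimum over
non-negative integers $x_t$.

\begin{lemma}\label{le:LP}
There is an integer $p\geq1$ such that $|v|_T=\|v\|_T$ for all
$v\in p\Z^r$.
\end{lemma}
\begin{proof}
The real minimum is attained at a solution supported on a basis of
$\R^r$ contained in $T$. Let $p$ be a common multiple of the determinants
of all such bases. For $v\in p\Z^r$, this solution is integral by
Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fap}]
Suppose first that all antichains are finite. By Theorem \ref{th:main},
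$G$ has a normal subgroup $A\cong\Z^r$ of finite index. The minimal
elements of $A\setminus\{e\}$ form an antichain $T$, which must be
finite. By induction on the length, every $a\in A$ is a product of
elements of $T$ whose lengths add up to $\ell(a)$. Hence $\ell(a)=|a|_T$
for the weights $w_t=\ell(t)$.

Take $p$ from Lemma \ref{le:LP}, and let $B=pA$. This is a normal
subgroup of finite index in $G$. For $b\in B$ and $n\geq1$, the lemma
gives $\ell(b^n)=n\ell(b)$. Thus, on $B$, the length agrees with
$\lim_n\ell(b^n)/n$, which is invariant under conjugation. This proves
\eqref{eq:class}.

Conversely, suppose that $B$ satisfies \eqref{eq:class}. It is finitely
generated and its conjugacy classes are finite, so its centre has finite
index. We may therefore assume that $B$ is abelian. Put $m=[G:B]$ and
$E=\{b\in B\mid0<\ell(b)\leq m\}$. If $\ell(g)\geq m$, then two of the
first $m+1$ prefixes of a shortest word for $g$ lie in the same coset of
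$B$. Thus $g=xcy$ with $c\in E$ and $\ell(g)=\ell(x)+\ell(c)+\ell(y)$. By
\eqref{eq:class} and the triangle inequality,
\[
g=(xy)(y^{-1}cy),\qquad y^{-1}cy\in E,\qquad
\ell(g)=\ell(xy)+\ell(y^{-1}cy).
\]
Repeating this, we can write every $g\in G$ as
\[
g=u\prod_{b\in E}b^{n_b},\quad\text{where }n_b\geq0,\ \ell(u)<m
\text{ and }\ell(g)=\ell(u)+\sum_{b\in E}n_b\ell(b).
\]
There are finitely many choices of $u$. By Dickson's lemma, every
infinite subset of $G$ contains distinct elements $g$ and $g'$ with the
same $u$ and with $n_b\leq n_b'$ for all $b$. Then
\[
\ell(g^{-1}g')\leq\sum_{b\in E}(n_b'-n_b)\ell(b)=\ell(g')-\ell(g),
\]
so $g\leq g'$. Hence all antichains are finite.

It remains to find a suitable $S$ in a given finitely generated,
virtually abelian group $G$. As in work of Neumann and Shapiro \cite{NS},
we add an invariant set of long translations to an arbitrary finite
symmetric generating set $S_0$. Let $A\cong\Z^r$ be a normal subgroup of
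finite index, so that $G$ acts on $A\otimes\R=\R^r$ by conjugation. Take
coset representatives $u_1,\dots,u_m$ for $A$, and write
$gu_i=a_i(g)u_{g(i)}$ with $a_i(g)\in A$. The average
$\sigma(g)=\frac1m\sum_ia_i(g)\in\R^r$ satisfies
\[
\sigma(gh)=\sigma(g)+g\cdot\sigma(h),\qquad \sigma(a)=a\quad(a\in A).
\]
Let $T$ be a finite, symmetric, $G$-invariant generating set of $A$, with
all weights equal to $1$. Then $\|\cdot\|_T$ is a $G$-invariant norm.
Choose an integer $M\geq1$ with $\|\sigma(s)\|_T\leq M$ for all
$s\in S_0$, and put $S=S_0\cup MT$.

For this generating set, $\ell(g)\geq\|\sigma(g)\|_T/M$ for every
$g\in G$. With $p$ as in Lemma \ref{le:LP}, every $b\in MpA$ also
satisfies $\ell(b)\leq|b/M|_T=\|b\|_T/M$. Hence $\ell(b)=\|b\|_T/M$ on
$B=MpA$, and \eqref{eq:class} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{besicovitch} A. S. Besicovitch, A general form of the covering
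principle and relative differentiation of additive functions, {\em Proc.
Cambridge Philos. Soc.} {\bf 41} (1945), 103--110.

\bibitem{BB} A. Bj\"orner and F. Brenti, {\em Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{burago} D. Yu. Burago, Periodic metrics, {\em Adv. Soviet Math.}
{\bf 9} (1992), 205--210.

\bibitem{davis} M. W. Davis, {\em The geometry and topology of Coxeter
groups}, Princeton University Press, 2008.

\bibitem{DHT} F. Dos Santos, C. Hohlweg and A. Trufanov, Weak order on
groups generated by involutions, arXiv:2604.18822.

\bibitem{GP} F. Galvin and K. Prikry, Borel sets and Ramsey's theorem,
{\em J. Symbolic Logic} {\bf 38} (1973), 193--198.

\bibitem{gromov} M. Gromov, Groups of polynomial growth and expanding
maps, {\em Publ. Math. IH\'ES} {\bf 53} (1981), 53--73.

\bibitem{gromov2} M. Gromov, Hyperbolic manifolds, groups and actions,
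in {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97,
Princeton University Press, 1981, 183--213.

\bibitem{hochman1} M. Hochman, A ratio ergodic theorem for multiparameter
non-singular actions, {\em J. Eur. Math. Soc.} {\bf 12} (2010), 365--383.

\bibitem{hochman2} M. Hochman, On the ratio ergodic theorem for group
actions, {\em J. London Math. Soc.} {\bf 88} (2013), 465--482.

\bibitem{hultman} A. Hultman, The finite antichain property in Coxeter
groups, arXiv:math/0512189.

\bibitem{KR} A. Kor\'anyi and H. M. Reimann, Foundations for the theory
of quasiconformal mappings on the Heisenberg group, {\em Adv. Math.}
{\bf 111} (1995), 1--87.

\bibitem{LR} E. Le Donne and S. Rigot, Besicovitch covering property on
graded groups and applications to measure differentiation, {\em J. Reine
Angew. Math.} {\bf 750} (2019), 241--297.

\bibitem{NS} W. D. Neumann and M. Shapiro, Automatic structures, rational
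growth, and geometrically finite hyperbolic groups, {\em Invent. Math.}
{\bf 120} (1995), 259--287.

\bibitem{rigot} S. Rigot, Counter example to the Besicovitch covering
property for some Carnot groups equipped with their
Carnot--Carath\'eodory metric, {\em Math. Z.} {\bf 248} (2004), 827--848.

\bibitem{SW} E. Sawyer and R. L. Wheeden, Weighted inequalities for
fractional integrals on Euclidean and homogeneous spaces, {\em Amer. J.
Math.} {\bf 114} (1992), 813--874.

\bibitem{shalom} Y. Shalom, Harmonic analysis, cohomology, and the
large-scale geometry of amenable groups, {\em Acta Math.} {\bf 192}
(2004), 119--185.

\bibitem{SZ} D. R. Stephenson and J. J. Zhang, Growth of graded
Noetherian rings, {\em Proc. Amer. Math. Soc.} {\bf 125} (1997),
1593--1605.

\bibitem{trofimov} V. I. Trofimov, Graphs with polynomial growth, {\em
Math. USSR-Sb.} {\bf 51} (1985), 405--417.

\end{thebibliography}

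\end{document}
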